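\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{criterion}[theo]{Criterion}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\mub}{{\bar\mu}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Recurrence of critical affine recursions\\ from the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aoun, Brofferio and Peign\'e on the recurrence of the critical affine recursion $X_n=A_nX_{n-1}+B_n$ in $\RR^d$. One elementary argument treats similarities, rank 1, invertible and non negative matrices together: the chain is recurrent as soon as $\ln\Vert A_n\cdots A_1\Vert$ satisfies a centred, non degenerate central limit theorem and $\ln^+\Vert A_1\Vert$, $\ln^+|B_1|$ are square integrable. No fluctuation theory is used.
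\end{abstract}

\noindent Keywords: affine recursion, recurrence, products of random matrices, drift criterion.

\noindent MSC 2020: 60J05, 60B15, 60F05.

\section{Introduction}

Let $|\cdot|$ be the Euclidean norm on $\RR^d$, $d\geq1$, and $\Vert\cdot\Vert$ the associated operator norm on the space $\mathcal M(d,\RR)$ of real $d\times d$ matrices. Given an i.i.d.\ sequence $(A_n,B_n)_{n\geq1}$ in $\mathcal M(d,\RR)\times\RR^d$, the affine recursion started at $x\in\RR^d$ is the Markov chain
\[
X_0^x=x,\qquad X_n^x=A_nX_{n-1}^x+B_n .
\]
Write $\mub$ for the law of $A_1$ and $A_{n,1}=A_n\cdots A_1$. The recursion is \emph{critical} if the Lyapunov exponent $\gamma_\mub=\lim_n\frac1n\EE\ln\Vert A_{n,1}\Vert$ vanishes. It is \emph{recurrent} if, for some constant $K$,
\[
\PP\Big(\liminf_{n\to\infty}|X_n^x|\leq K\Big)=1\qquad\text{for all }x\in\RR^d .
\]

R.~Aoun, S.~Brofferio \& M.~Peign\'e \cite[Theorem 1.1]{ABP} established recurrence in the critical case for four classes of matrices: similarities ({\bf S}), rank 1 ({\bf Rk1}), invertible ({\bf I}) and non negative ({\bf Nn}) matrices. The purpose of this note is to give a simpler proof of their theorem, in the following form. The four sets of hypotheses are listed in Subsection~\ref{hypotheses}.

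\begin{theo}\label{main}
Suppose that
\begin{enumerate}
\item the matrices $A_n$ satisfy one of the sets of hypotheses {\bf S}, {\bf Rk1}, {\bf I}, {\bf Nn};
\item $\EE\big((\ln^+|B_1|)^2\big)<\infty$.
\end{enumerate}
Then the affine recursion is recurrent.
\end{theo}

This is somewhat stronger than the result of \cite{ABP}, which requires a moment of order $\gamma>2$ for $\ln^+|B_1|$ and, in cases {\bf I} and {\bf Nn}, exponential moments for $\ln^+\Vert A_1\Vert$. That second moments should suffice in case {\bf I} is suggested in \cite[Section 3.1.3]{ABP}. The non proximal extension \cite[Theorem 5.1]{ABP} is also included. One point needs care in case {\bf Nn}. The square integrability of $\ln^-\Vert A_1\Vert$ is used in \cite{ABP} but is missing from the printed list of hypotheses. We state it explicitly, and Remark~\ref{counterexample} shows that the theorem is false if it is simply omitted.

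In dimension 1, critical recurrence goes back to P.~Bougerol \& L.~\'Elie \cite{BE} and M.~Babillot, P.~Bougerol \& L.~\'Elie \cite{BBE}; finer conditions were found by G.~Alsmeyer \& A.~Iksanov \cite{AI}. In higher dimension, S.~Brofferio, M.~Peign\'e \& T.~D.~C.~Pham \cite{BPP} treated positive matrices with uniformly comparable entries, and the tails of the invariant measure in that setting are studied in \cite{GMX}. For invertible matrices, local contraction has recently been proved under second moments in \cite{ABP2}, which relies on \cite{ABP} for recurrence.

Following L.~\'Elie \cite{E}, the proof in \cite{ABP} observes the chain at the descending ladder times of the Markov walk $\ln|A_{n,1}v|$. It has two main ingredients. The first is a tail estimate for these times, taken from the theory of conditioned Markov walks: \cite{GLP}, \cite{Pham} and \cite{GLL} in cases {\bf I}, {\bf Nn} and {\bf Rk1} respectively. The second is a logarithmic moment of order $>3$ for the ``reverse norm control'' variable $\sup_n\Vert A_{n,1}\Vert/|A_{n,1}v|$, which comes from exponential contraction on the projective space.

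Our proof uses neither. Its only input is the ordinary central limit theorem for the norm, a classical result in each of the four cases. The idea is as follows. Start from a point $x$ with $t=\ln|x|$ large and run the chain for the deterministic time $n\approx\varepsilon^2t^2$. A maximal inequality shows that the translations hardly matter during this time. Hence $\ln|X_n^x|$ is essentially at most $t(1+\varepsilon G)$, where $G$ is a centred Gaussian variable. As the logarithm is strictly concave, $\ln\ln|X_n^x|$ is on average smaller than $\ln\ln|x|$, and recurrence follows from Foster's criterion.

The tools themselves are old. Concave test functions for chains without drift are due to J.~Lamperti \cite{Lam}. Drift conditions over a state dependent time are due to V.~Malyshev \& M.~Men'shikov, see \cite{MT}, and checking them on a scaling limit is familiar from queueing theory \cite{Dai}. The maximal inequality combines an argument of J.~Hoffmann-J\o rgensen \cite{HJ} (see \cite{KR} for metric semigroups) with an induction on scales of the kind used in percolation. We are not aware of an earlier deduction of critical recurrence from the central limit theorem alone.

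Subsection~\ref{notations} introduces three auxiliary sequences. Section~\ref{sec-criterion} contains the whole recurrence argument. In Section~\ref{sec-applications} we list the hypotheses, recall the relevant central limit theorems and deduce Theorem~\ref{main}. In case {\bf Nn}, the standard reference excludes matrices with a zero row, which \cite{ABP} allows; the appendix gives a proof of the central limit theorem that covers them.

\subsection{Tools and notations}\label{notations}

Empty products of matrices equal the identity. We put $\xi_k=\ln^+\Vert A_k\Vert+\ln^+|B_k|$ and
\[
S_n=\ln\Vert A_1\cdots A_n\Vert,\qquad M_n=\max_{0\leq k\leq n}S_k\geq0,\qquad J_n=\max_{1\leq k\leq n}\xi_k\geq 0 .
\]
Reversing the order of the first $n$ pairs $(A_k,B_k)$ does not change their joint law. So $S_n$ has the law of $\ln\Vert A_{n,1}\Vert$, and $X_n^x$ has the law of
\[
\widehat X_n^x=A_1\cdots A_nx+\sum_{k=1}^nA_1\cdots A_{k-1}B_k .
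\]
By the triangle inequality,
\begin{equation}\label{basic}
|\widehat X_n^x|\leq e^{S_n}|x|+n\,e^{M_n+J_n}.
\end{equation}
Finally, $\EE(J_n^2)\leq a^2+n\,\EE(\xi_1^2\one_{\{\xi_1>a\}})$ for every $a>0$. Therefore
\begin{equation}\label{jumps}
\EE(\xi_1^2)<\infty\quad\Longrightarrow\quad\EE(J_n^2)=o(n).
\end{equation}

\section{A criterion for recurrence}\label{sec-criterion}

We start from the state dependent form of Foster's criterion, and include its proof.

\begin{fact}\label{foster}
Let $V:\RR^d\to[0,\infty)$ and $n:\RR^d\to\{1,2,\dots\}$ be Borel functions such that
\[
\limsup_{|x|\to\infty}\Big(\EE\, V\big(X^x_{n(x)}\big)-V(x)\Big)<0 .
\]
Then the affine recursion is recurrent.
\end{fact}

\begin{proof}
Choose $K,\delta>0$ such that $\EE V(X^x_{n(x)})\leq V(x)-\delta$ whenever $|x|>K$. Fix any $x\in\RR^d$. Define stopping times by $\tau_0=0$ and $\tau_{j+1}=\tau_j+n(X^x_{\tau_j})$, and let $H=\inf\{j\geq0:|X^x_{\tau_j}|\leq K\}$. By the strong Markov property, $V(X^x_{\tau_{j\wedge H}})+\delta\,(j\wedge H)$ is a supermartingale. Since $V\geq0$, we get $\delta\,\EE(H)\leq V(x)$. Thus, from every starting point, the chain reaches the closed ball of radius $K$ almost surely. By the Markov property it visits this ball after any given time.
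\end{proof}

The next statement makes no structural assumption on the matrices.

\begin{criterion}\label{criterion}
Suppose that the two following conditions hold.

\smallskip
{\bf M}:\quad $\EE\big((\ln^+\Vert A_1\Vert+\ln^+|B_1|)^2\big)<\infty$.

\smallskip
{\bf CLT}:\quad the products $A_{n,1}$ are a.s.\ non zero, and $n^{-1/2}\ln\Vert A_{n,1}\Vert$ converges in law to a centred Gaussian variable $G$ with variance $\sigma^2>0$.

\smallskip
\noindent Then the affine recursion is recurrent.
\end{criterion}

\begin{proof}[Proof of Criterion \ref{criterion}]
By Lemma~\ref{maximal} below, there is a constant $c>0$ such that
\begin{equation}\label{MY}
M_n=(c\sqrt n+J_n)\,Y_n\qquad\text{with}\qquad Y_n\geq0,\quad\sup_{n\geq1}\EE(Y_n^3)<\infty .
\end{equation}
We apply Fact~\ref{foster} to $V(x)=\ln\ln\max(|x|,e)$. Fix $\varepsilon>0$. When $t:=\ln|x|\geq2$, take $n=n(x)=\lceil\varepsilon^2t^2\rceil$; otherwise take $n(x)=1$. As $|x|\to\infty$, we have $n\to\infty$ and $\sqrt n/t\to\varepsilon$.

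For $t\geq2$, set
\[
u=\frac{S_n+\ln2}{t},\qquad r=\frac{M_n+J_n+\ln(2n)}{t},
\]
so that $u\leq r$. Inequality (\ref{basic}) gives $\ln|\widehat X_n^x|\leq t\max(1+u,r)$. Since $V(x)=\ln t$ and $1/t\leq 1/2$,
\[
V(\widehat X_n^x)-V(x)\leq\ln\max\big(1+u,\ r,\ \tfrac12\big).
\]
Let $\varphi$ be the bounded continuous function on $\RR$ which equals $\ln(1+s)$ for $s\in[-\frac12,\frac12]$ and is constant on each side of this interval. If $r\leq\frac12$, the right hand side above equals $\varphi(u)$. If $r>\frac12$, it is at most $\ln(1+r)\leq r$, while $\varphi(u)\geq-\ln2\geq-2r$. In both cases,
\begin{equation}\label{drift}
V(\widehat X_n^x)-V(x)\leq\varphi(u)+3r\one_{\{r>1/2\}} .
\end{equation}

\emph{The first term.} By Taylor's formula and the boundedness of $\varphi$, there is a constant $C$ such that $\varphi(s)\leq s-s^2/2+C|s|^3$ for all real $s$. By {\bf CLT}, $u$ converges in law to $\varepsilon G$. Hence
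\[
\lim_{|x|\to\infty}\EE\,\varphi(u)=\EE\,\varphi(\varepsilon G)\leq-\frac{\sigma^2\varepsilon^2}{2}+C\varepsilon^3\,\EE|G|^3 .
\]

\emph{The second term.} By (\ref{MY}), $r=y+z$ with
\[
y=\frac{c\sqrt n}{t}\,Y_n,\qquad z=\frac{(Y_n+1)J_n+\ln(2n)}{t}.
\]
The Cauchy--Schwarz inequality and (\ref{jumps}) show that $\EE(z)\to0$. If $r>\frac12$, then either $r\leq2z$, or $y>\frac14$ and $r\leq2y\leq32y^3$. So $r\one_{\{r>1/2\}}\leq2z+32y^3$, and
\[
\limsup_{|x|\to\infty}\EE\big(r\one_{\{r>1/2\}}\big)\leq32\,c^3\varepsilon^3\sup_{n\geq1}\EE(Y_n^3).
\]

Taking expectations in (\ref{drift}), we obtain a constant $C'$, independent of $\varepsilon$, such that
\[
\limsup_{|x|\to\infty}\Big(\EE\,V\big(X^x_{n(x)}\big)-V(x)\Big)\leq-\frac{\sigma^2\varepsilon^2}{2}+C'\varepsilon^3 .
\]
This is negative for small $\varepsilon$, and Fact~\ref{foster} applies.
\end{proof}

\begin{lemma}\label{maximal}
Under {\bf M} and {\bf CLT}, there is $c>0$ such that, for all integers $n,k\geq1$,
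\[
\PP\big(M_n>k\,(c\sqrt n+J_n)\big)\leq2^{-k}.
\]
\end{lemma}

\begin{proof}
We first show that, for every $s>0$,
\begin{equation}\label{HJ}
\PP\big(M_n>k\,(s+J_n)\big)\leq\PP(M_n>s)^k .
\end{equation}
Let $T_0=0$ and $T_{i+1}=\inf\{m>T_i:\ln\Vert A_{T_i+1}\cdots A_m\Vert>s\}$, with $\inf\emptyset=\infty$. For $T_i<m\leq T_{i+1}\wedge n$, splitting off the last factor gives $\ln\Vert A_{T_i+1}\cdots A_m\Vert\leq s+J_n$. By submultiplicativity of the norm, $S_m\leq k(s+J_n)$ for all $m\leq T_k\wedge n$. The event on the left of (\ref{HJ}) therefore forces $T_k\leq n$, so that each of the first $k$ gaps $T_{i+1}-T_i$ is at most $n$. By the strong Markov property, the latter has probability $\PP(T_1\leq n)^k=\PP(M_n>s)^k$.

It remains to find $c$ such that $\PP(M_n>c\sqrt n)\leq\frac12$ for all $n$. For $\lambda>0$, put $p_n=\PP(M_n>\lambda\sqrt n)$. Cutting $\{1,\dots,25n\}$ into $25$ blocks of length $n$ gives
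\[
M_{25n}\leq\max_{0\leq i<25}\big(S_{in}+M_n^{(i)}\big),\qquad M_n^{(i)}=\max_{0\leq m\leq n}\ln\Vert A_{in+1}\cdots A_{in+m}\Vert,
\]
and each $M_n^{(i)}$ has the law of $M_n$. If $M_{25n}>5\lambda\sqrt n$, then $S_{in}>\lambda\sqrt n$ or $M_n^{(i)}>4\lambda\sqrt n$ for some $i$. By (\ref{HJ}) with $k=2$, we have $\PP(M_n>4\lambda\sqrt n)\leq p_n^2+\PP(J_n>\lambda\sqrt n)$. Consequently
\[
p_{25n}\leq25\,p_n^2+\eta(\lambda),\qquad
\eta(\lambda):=\sup_{m\geq1}\Big(25\,\PP(J_m>\lambda\sqrt m)+\sum_{i=1}^{24}\PP(S_{im}>\lambda\sqrt m)\Big).
\]
The sequences $(J_m/\sqrt m)$ and $(S_m/\sqrt m)$ are tight, by (\ref{jumps}) and {\bf CLT}. We may thus fix $\lambda$ so large that $\eta(\lambda)\leq\frac1{100}$ and $p_1\leq\frac1{50}$. Since $\frac{25}{50^2}+\frac1{100}=\frac1{50}$, induction gives $p_m\leq\frac1{50}$ whenever $m$ is a power of $25$. For any $n$, choose such an $m$ with $n\leq m<25n$. Then $\PP(M_n>5\lambda\sqrt n)\leq p_m\leq\frac1{50}$, and we take $c=5\lambda$.
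\end{proof}

\section{Application to four classes of matrices}\label{sec-applications}

\subsection{Hypotheses}\label{hypotheses}

We keep the labels of \cite{ABP} and indicate in each case how the assumptions compare. The semigroup generated by the support of $\mub$ is denoted by $T_\mub$.

\subsubsection{Case S: similarities}

Here $A_n=a_nR_n$ with $a_n>0$ and $R_n$ orthogonal.

\smallskip\noindent
{\bf Hypotheses S.} \emph{The variable $\ln a_1$ is centred, with finite and non zero variance.}

\smallskip
These are the assumptions of \cite{ABP}.

\subsubsection{Case Rk1: rank 1 matrices}

Here $A_nv=a_n\langle\tilde w_n,v\rangle w_n$, where the triples $(\tilde w_n,w_n,a_n)$ are i.i.d., $\tilde w_n$ and $w_n$ are unit vectors, and $a_n>0$. For $k\geq2$, let $Z_k=\ln a_k+\ln|\langle\tilde w_k,w_{k-1}\rangle|$.

\smallskip\noindent
{\bf Hypotheses Rk1.}
\begin{itemize}\itemsep0pt
\item \emph{Moments:} $\ln a_1$ and $\ln|\langle\tilde w_2,w_1\rangle|$ are square integrable.
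\item \emph{Non degeneracy:} $\mathrm{Var}(Z_2)+2\,\mathrm{Cov}(Z_2,Z_3)>0$.
\item \emph{Centring:} $\EE(Z_2)=0$.
\end{itemize}

In \cite{ABP} the two moments are of order $2+\varepsilon$ and $3+\varepsilon$ respectively.

\subsubsection{Case I: invertible matrices}

Here $d\geq2$ and $A_n\in\mathrm{GL}(d,\RR)$.

\smallskip\noindent
{\bf Hypotheses I.}
\begin{itemize}\itemsep0pt
\item \emph{Moments:} $\ln\max(\Vert A_1\Vert,\Vert A_1^{-1}\Vert)$ is square integrable.
\item \emph{Strong irreducibility:} $T_\mub$ preserves no finite union of non zero proper subspaces of $\RR^d$.
\item \emph{Unboundedness:} the image of $T_\mub$ in $\mathrm{PGL}(d,\RR)$ is not relatively compact.
\item \emph{Centring:} $\gamma_\mub=0$.
\end{itemize}

In \cite[Theorem 1.1]{ABP} the moments are exponential and $T_\mub$ contains a proximal matrix $g$. This implies unboundedness, because $\Vert g^n\Vert^d/|\det g^n|\to\infty$. In \cite[Theorem 5.1]{ABP}, $T_\mub$ is not conjugate to a semigroup of similarities. This also implies unboundedness, because a compact subsemigroup of $\mathrm{PGL}(d,\RR)$ is a compact group, hence is conjugate to a subgroup of $\mathrm{PO}(d)$.

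\subsubsection{Case Nn: non negative matrices}

Here the $A_n$ belong to the semigroup $\mathcal S$ of non negative matrices with no zero column. For $g\in\mathcal S$, let $v(g)>0$ be the smallest column sum of $g$.

\smallskip\noindent
{\bf Hypotheses Nn.}
\begin{itemize}\itemsep0pt
\item \emph{Moments:} $\ln\Vert A_1\Vert$ and $\ln v(A_1)$ are square integrable.
\item \emph{Contraction:} for some $n_0$, all entries of $A_{n_0,1}$ are positive with positive probability.
\item \emph{Irreducibility:} no affine subspace $\mathcal A\not\ni0$ with $\mathcal A\cap\RR_+^d$ non empty and bounded satisfies $g\mathcal A\subset\mathcal A$ for all $g\in T_\mub$.
\item \emph{Centring:} $\gamma_\mub=0$.
\end{itemize}

The subspace $\{0\}$ is always invariant and is tacitly excluded in \cite{ABP}; excluding every subspace through $0$ only weakens the hypothesis. The moment conditions printed in \cite{ABP} are
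\begin{equation}\label{printed}
\EE\big(\Vert A_1\Vert^\varepsilon\big)<\infty,\qquad\EE\Big(\big|\ln(\Vert A_1\Vert/v(A_1))\big|^{6+\varepsilon}\Big)<\infty .
\end{equation}
They imply ours once $\ln^-\Vert A_1\Vert$ is square integrable. This last condition belongs to the intended setting of \cite{ABP}. Section 3 of that paper opens by stating that the increments have second moments from below as well as from above, and its proof invokes \cite{Pham}, where $\EE(v(A_1)^{-\varepsilon})<\infty$ is assumed. See also Remark~\ref{counterexample}.

\subsection{On the central limit theorem}

\begin{prop}\label{clt}
Each of the sets of hypotheses {\bf S}, {\bf Rk1}, {\bf I}, {\bf Nn} implies condition {\bf CLT}.
\end{prop}

\begin{proof}
$\bullet$ Case {\bf S}. Since $\ln\Vert A_{n,1}\Vert=\sum_{k=1}^n\ln a_k$, this is the central limit theorem for i.i.d.\ variables.

\smallskip
$\bullet$ Case {\bf Rk1}. We have $\ln\Vert A_{n,1}\Vert=\ln a_1+\sum_{k=2}^nZ_k$. The sequence $(Z_k)$ is stationary, $1$-dependent, centred and square integrable. For any such sequence, $n^{-1/2}\sum_{k=2}^nZ_k$ converges in law to the centred Gaussian law of variance $\mathrm{Var}(Z_2)+2\,\mathrm{Cov}(Z_2,Z_3)$ when this number is positive. This is the theorem of Hoeffding--Robbins and Diananda, see \cite[Theorem 6.4.2]{BD}.

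\smallskip
$\bullet$ Case {\bf I}. By \cite[Theorem 1.1]{BQ}, the first three conditions of {\bf I} imply that $n^{-1/2}(\ln\Vert A_{n,1}\Vert-n\gamma_\mub)$ converges in law to a centred Gaussian law of positive variance. Under the stronger assumptions of \cite[Theorem 1.1]{ABP}, this goes back to E.~Le Page \cite{L}.

\smallskip
$\bullet$ Case {\bf Nn}. For matrices which also have no zero row, the central limit theorem and the analysis of its variance are due to H.~Hennion \cite{H}. Section~\ref{appendix} gives a proof under {\bf Nn} as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the four cases $\ln^+\Vert A_1\Vert$ is square integrable, so {\bf M} holds. Condition {\bf CLT} holds by Proposition~\ref{clt}. Criterion~\ref{criterion} gives the result.
\end{proof}

The following example plays no part in the proof. It justifies our statement of {\bf Nn}.

\begin{remark}[{\bf a lower moment is needed in case Nn}]\label{counterexample}
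Let $u_j=2^{9^j}$ for $j\geq1$. Let $(s_n)$ be i.i.d., equal to $u_j$ with probability $2^{-j}/u_j$ and to $0$ with the remaining probability, so that $\EE(s_1)=1$. Let $\Pi$ be the matrix with all entries $1/d$, let $\mathbf e=(1,\dots,1)$, and put
\[
A_n=\exp(1-s_n)\,\Pi,\qquad B_n=\exp(s_n^{1/3})\,\mathbf e .
\]
Conditions (\ref{printed}), contraction and centring hold, and $\EE((\ln^+|B_1|)^3)<\infty$. Irreducibility holds because $\exp(1)\Pi\in T_\mub$. Nevertheless $|X_n^0|\to\infty$ almost surely.

To see this, fix $j\geq2$ and write $w=u_{j-1}$, so that $u_j=w^9$. The variables $\zeta_i=1-s_i\one_{\{s_i<u_j\}}$ satisfy $|\zeta_i|\leq w$ and $\EE(\zeta_i)=2^{1-j}$. With $h=2^{-j}w^{-2}$, we get $\EE(e^{-h\zeta_i})\leq1-2^{1-j}h+h^2w^2\leq1$. By the maximal inequality for positive supermartingales, the event
\[
F_{j,k}=\{\zeta_{k+1}+\dots+\zeta_n\leq-w^3/2\ \text{ for some }n>k\}
\]
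has probability at most $\exp(-2^{-j-1}w)$. Let $\theta_j=\inf\{n:s_n\geq u_j\}$; these times are a.s.\ finite and tend to infinity. The event $F_{j,k}$ is independent of $\{k<\theta_{j+1}\}$, and $\EE(\theta_{j+1})\leq2^{j+1}w^{81}$. So
\[
\PP\big(F_{j,k}\text{ occurs for some }1\leq k<\theta_{j+1}\big)\leq2^{j+1}w^{81}\exp(-2^{-j-1}w),
\]
which is summable in $j$. Almost surely, none of these events occurs once $j$ is large. For such $j$ and $\theta_j\leq n<\theta_{j+1}$, let $k\leq n$ be the last index with $s_k=u_j$. All the terms of $X_n^0$ are positive multiples of $\mathbf e$. Keeping only the one that contains $B_k$, we find
\[
\ln|X_n^0|\geq w^3+\zeta_{k+1}+\dots+\zeta_n\geq u_{j-1}^3/2,
\]
which tends to infinity with $j$.
\end{remark}

\section{Appendix: the central limit theorem for non negative matrices}\label{appendix}

We prove Proposition~\ref{clt} in case {\bf Nn}. The result is essentially that of \cite{H}, and the method is M.~Gordin's martingale approximation \cite{Go}.

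We use the $\ell^1$ norm $|\cdot|_1$ and its operator norm $\Vert g\Vert_1$, the largest column sum of $g\in\mathcal S$. This changes $\ln\Vert A_{n,1}\Vert$ by a bounded amount. The semigroup $\mathcal S$ acts continuously on the simplex $\XX=\{x\in\RR^d_+:|x|_1=1\}$ by $g\cdot x=gx/|gx|_1$, and $v(g)\leq|gx|_1\leq\Vert g\Vert_1$ for $x\in\XX$. Since $v(gg')\geq v(g)v(g')$, the function $D(g)=\ln(\Vert g\Vert_1/v(g))\geq0$ satisfies $D(gg')\leq D(g)+D(g')$.

\medskip\noindent
\emph{Step 1: the means are bounded.} Choose $\kappa>1$ such that, with positive probability, all entries of $A_{n_0,1}$ lie in $[1/\kappa,\kappa]$. If $q$ is a matrix with this property, then $D(gq)\leq2\ln\kappa$ for every $g\in\mathcal S$. Let $\tau$ be the first positive multiple of $n_0$ for which $A_\tau\cdots A_{\tau-n_0+1}$ has this property. Then, for all $n$,
\begin{equation}\label{Delta}
D(A_{n,1})\leq\Delta:=2\ln\kappa+\sum_{k=1}^\tau D(A_k),
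\end{equation}
and $C_0:=\EE(\Delta)<\infty$ by Wald's identity. The sequence $\EE\ln\Vert A_{n,1}\Vert_1$ is subadditive and $\EE\ln v(A_{n,1})$ is superadditive. They differ by at most $C_0$, so both are $o(n)$ by centring. By Fekete's lemma the first is non negative and the second is non positive. Hence the functions $f_n(x)=\EE\ln|A_{n,1}x|_1$ satisfy $|f_n|\leq C_0$ on $\XX$.

\medskip\noindent
\emph{Step 2: convergence.} The operator $Pf(x)=\EE f(A_1\cdot x)$ is Feller on the compact set $\XX$, so it has an ergodic invariant probability measure $\nu$. We have $f_{n+1}=f_1+Pf_n$. Thus a weak limit point $\psi$ in $L^2(\nu)$ of the Ces\`aro means of $(f_n)$ satisfies $|\psi|\leq C_0$ and $\psi-P\psi=f_1$, $\nu$-almost everywhere. Let $U_0$ have law $\nu$ and be independent of the matrices, and put $U_k=A_{k,1}\cdot U_0$. The variables
\[
m_k=\ln|A_kU_{k-1}|_1+\psi(U_k)-\psi(U_{k-1})
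\]
form a stationary ergodic sequence of square integrable martingale differences. For such a sequence, $n^{-1/2}\sum_{k=1}^nm_k$ converges in law to the centred Gaussian law of variance $\sigma^2=\EE(m_1^2)$, by the theorem of Billingsley and Ibragimov \cite{Bi}. Moreover
\begin{equation}\label{mart}
\Big|\ln|A_{n,1}U_0|_1-\sum_{k=1}^nm_k\Big|\leq2C_0 .
\end{equation}
By (\ref{Delta}) and (\ref{mart}), $n^{-1/2}\ln\Vert A_{n,1}\Vert$ has the same limit law.

\medskip\noindent
\emph{Step 3: the variance is positive.} Suppose that $\sigma=0$. By (\ref{mart}), Fubini's theorem and continuity, there is $x_0\in\XX$ such that $e^{-2C_0}\leq|gx_0|_1\leq e^{2C_0}$ for all $g\in T_\mub$. Applying this to $gq$, where $q\in T_\mub$ is a fixed positive matrix, shows that $T_\mub$ is bounded.

The matrix $Q=\EE(A_1)$ has a positive power, and $|Q^nx_0|_1=\EE|A_{n,1}x_0|_1$ stays away from $0$ and $\infty$. By the Perron--Frobenius theorem, there are positive vectors $w,\tilde w$ with $Qw=w$, $Q^{\top}\tilde w=\tilde w$ and $\langle\tilde w,w\rangle=1$. The function $h(g)=\langle\tilde w,gw\rangle$ then satisfies
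\[
\EE\,h(gA_{n,1})=h(g)=\EE\,h(A_{n,1}g)\qquad\text{for all }n\geq1 .
\]
Let $g_+$ and $g_-$ be points where $h$ attains its maximum and its minimum on the compact semigroup $\overline{T_\mub}$. These identities and continuity force $h(g_+g)=h(g_+)$ and $h(gg_-)=h(g_-)$ for all $g\in\overline{T_\mub}$. Therefore $h(g_+)=h(g_+g_-)=h(g_-)$, and $h$ is constant on $T_\mub$, equal to $\EE h(A_1)=1$.

The affine span $\mathcal A$ of $T_\mub w$ is thus contained in the hyperplane $\{\langle\tilde w,\cdot\rangle=1\}$. It avoids $0$, meets $\RR^d_+$ in a non empty bounded set, and is mapped into itself by $T_\mub$. This contradicts irreducibility. \qed

\end{document}
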